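\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}[1]{\operatorname{rank}_{+}^{#1}}

\title{Nonnegative Matrix Factorization over the Rationals\\ Is Undecidable, Even Approximately}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimal nonnegative factorization of a rational matrix may need irrational entries. Chistikov, Kiefer, Maru\v{s}i\'{c}, Shirmohammadi, and Worrell, who gave an example of this, asked whether the nonnegative rank over~$\Q$ is computable. We convert any integer polynomial into a $0/1$ matrix of known real nonnegative rank~$R$. Its nonnegative rank over~$\Q$ is $R$ if the polynomial has a rational zero, and at least $(2-\eps)R$ otherwise. By the recent negative solution of Hilbert's tenth problem over~$\Q$, no algorithm approximates the nonnegative rank over~$\Q$ within any factor less than~$2$. Reaching the factor~$2$ itself would imply a stronger form of that undecidability theorem.
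\end{abstract}

\section{Introduction}

A \emph{nonnegative matrix factorization} (NMF) of a matrix $M$ is a representation $M=W\cdot H$ in which $W$ and $H$ have no negative entries. Its \emph{inner dimension} is the number of columns of~$W$. For a subfield $\F\subseteq\R$, the least inner dimension of an NMF with entries in $\F$ is the \emph{nonnegative rank of $M$ over~$\F$}, written $\rk{\F}(M)$. This quantity measures, among other things, the size of linear programs and the cost of communication protocols~\cite{Yan}.

Cohen and Rothblum~\cite{CR} observed that $\rk{\R}$ is computable, and asked whether it agrees with $\rk{\Q}$ on rational matrices. Chistikov et al.~\cite{CKMSW} and Shitov~\cite{ShitovII} showed that it does not. This left open a question raised in the conclusion of~\cite{CKMSW}:
\begin{quote}
\textsc{Problem.} Is there an algorithm that computes the nonnegative rank over~$\Q$?
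\end{quote}
We show that even an approximate answer cannot be computed. Approximating $\rk{\Q}$ within any factor less than~$2$ is at least as hard as deciding whether a polynomial has a rational zero, and the latter problem has recently been proved undecidable~\cite{H10}. This remains true when the matrix has only the entries $0$ and~$1$, and when its real nonnegative rank is supplied with the input.

\subsection*{Discussion}

The two ranks agree when the real one is at most~$3$~\cite{KRS}. They are $5$ and~$6$ in the example of~\cite{CKMSW}, and the example of~\cite{ShitovII} separates $19$ from~$20$. Bounding the difference between them was posed as a problem in~\cite{Dagstuhl}. Over the reals, computing the nonnegative rank is NP-hard~\cite{Vavasis}, although it takes polynomial time for each fixed inner dimension~\cite{Moitra}.

The closest earlier work is Shitov's universality theorem~\cite{ShitovU}. It encodes a bounded semialgebraic set as the set of NMFs of a rational matrix with a prescribed inner dimension. Shitov deduced that computing $\rk{\Q}$ amounts to deciding whether such a set has a rational point. The bare uncomputability of $\rk{\Q}$ therefore follows quickly from~\cite{ShitovU} and~\cite{H10}, and we do not claim it as new. That argument, however, concerns a single value of the inner dimension. It does not exclude an algorithm that errs by one, and it does not apply to $0/1$ matrices.

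The difficulty in obtaining a multiplicative gap is that an encoding of this kind is cheap to defeat. One extra rank-one term can take care of an entire row or column, and so disable the constraints stored there. We deal with this in two steps.

In the first step we build a $0/1$ matrix $B$ with a large fooling set, and consider only those factorizations in which every term stays within the region determined by an element of the fooling set. Many overlapping copies of the equations are placed on a distinguished part of the fooling set. If the equations have no rational solution, then almost every distinguished element needs two terms. The distinguished part may be a tiny fraction of the whole.

In the second step we pass to a high Kronecker power of~$B$. This removes both restrictions. A term that does not stay within such a region can affect at most one of the many axis-parallel copies of $B$ in the power, so these terms cease to be economical. Moreover, almost every element of the product fooling set has many distinguished coordinates. Hence almost every element needs two terms.

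Two ingredients are taken from the literature. The gadget that lets an entry of a matrix vary is the $0/1$ case of a gadget of Shitov~\cite{ShitovII,ShitovU}, built on the $4\times4$ matrix of Thomas~\cite{Thomas}. The copies of the equations are arranged along a sparse hypergraph of the kind constructed by Erd\H{o}s and Hajnal~\cite{EH}. The reduction itself, Theorem~\ref{thm:main}, is proved in full and does not use~\cite{H10}. That work, at present a preprint, is needed only for Corollaries~\ref{cor:undec} and~\ref{cor:lmc}.

\section{Preliminaries}

Throughout, $\F$ denotes a subfield of~$\R$, and $[n]=\{1,\dots,n\}$. We write $M(x,y)$ for the entry of $M$ in row $x$ and column~$y$. The \emph{support} of a matrix is the set of positions at which it is nonzero.

\subsection{Nonnegative Rank}

We view an NMF of inner dimension $d$ over $\F$ as a sum of $d$ \emph{terms} $wh^\top$, where $w$ and $h$ are nonnegative vectors over~$\F$. The support of a term is a \emph{rectangle}, that is, the product of a set of rows and a set of columns. If $M$ is a $0/1$ matrix, then $M$ equals $1$ throughout this rectangle.

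An algorithm \emph{approximates $\rk{\Q}$ within a factor~$c$} if on input $M$ it returns a number $d$ with $d\le\rk{\Q}(M)\le c\,d$.

Square roots can be removed from an NMF at the price of doubling its inner dimension.

\begin{lemma}\label{lem:descent}
Let $M$ be a nonnegative rational matrix and $D$ a positive integer that is not a square. Then $\rk{\Q}(M)\le 2\rk{\Q(\sqrt D)}(M)$.
\end{lemma}

\begin{proof}
Write the terms of an NMF over $\Q(\sqrt D)$ as $(a_j+\sqrt D\,b_j)(c_j+\sqrt D\,e_j)^\top$, with rational vectors $a_j,b_j,c_j,e_j$. Since $M$ is rational,
\[
M=\sum_j\bigl(a_jc_j^\top+D\,b_je_j^\top\bigr)
\qquad\text{and}\qquad
\sum_j\bigl(a_je_j^\top+b_jc_j^\top\bigr)=0 .
\]
Hence, for any nonzero rational $t$ and $s=D/t$,
\[
M=\frac12\sum_j\Bigl((a_j+tb_j)(c_j+se_j)^\top+(a_j+sb_j)(c_j+te_j)^\top\Bigr).
\]
An entry of $a_j+\sqrt D\,b_j$ is either positive, or zero in both $a_j$ and~$b_j$. The same holds for $c_j+\sqrt D\,e_j$. So all vectors in the last display are nonnegative once $t$, and with it~$s$, is close enough to~$\sqrt D$.
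\end{proof}

\subsection{Fooling Sets and Kronecker Powers}

Let $B$ be a $0/1$ matrix. A \emph{fooling set} of $B$ is a family of positions $(\rho_a,\gamma_a)$, indexed by $a\in A$, such that
\[
B(\rho_a,\gamma_a)=1
\qquad\text{and}\qquad
B(\rho_a,\gamma_b)\,B(\rho_b,\gamma_a)=0\quad\text{for }a\ne b .
\]
We call these positions \emph{anchors} and identify them with their indices. The \emph{box} of an anchor $a$ is
\[
Q_a=\{(x,y): B(x,\gamma_a)=1\text{ and }B(\rho_a,y)=1\}.
\]
The next lemma is immediate from the definitions.

\begin{lemma}\label{lem:fool}
A rectangle on which $B$ equals $1$ contains at most one anchor. If it contains the anchor~$a$, then it is a subset of~$Q_a$. In particular, $\rk{\R}(B)\ge|A|$.
\end{lemma}

The rows and columns of the Kronecker power $B^{\otimes k}$ are $k$-tuples of rows and columns of~$B$, and its entries are $B^{\otimes k}(x,y)=\prod_{j=1}^kB(x_j,y_j)$. Tuples of anchors form a fooling set $A^k$ of~$B^{\otimes k}$. Kronecker powers of the factors of an NMF of $B$ form an NMF of $B^{\otimes k}$. Therefore
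\begin{equation}\label{eq:power}
|A|^k\le\rk{\F}(B^{\otimes k})\le\rk{\F}(B)^k .
\end{equation}

\section{Main Result}

\begin{theorem}\label{thm:main}
There is an algorithm that, given a polynomial $p\in\Z[X_1,\dots,X_n]$ and a rational number $\eps\in(0,1)$, computes a $0/1$ matrix $M$ and an integer $R\ge2/\eps$ with the following properties.
\begin{enumerate}
\item $\rk{\R}(M)=\rk{\Q(\sqrt2)}(M)=R$.
\item If $p$ has a zero in $\Q^n$, then $\rk{\Q}(M)=R$.
\item If $p$ has no zero in $\Q^n$, then $(2-\eps)R\le\rk{\Q}(M)\le2R$.
\end{enumerate}
\end{theorem}

Already the constant polynomial $p=1$ shows that the Cohen--Rothblum question has a negative answer for $0/1$ matrices, and that the constant in Lemma~\ref{lem:descent} cannot be lowered.

\subsection{Typed Decompositions}

Let $B$ be a $0/1$ matrix with a fooling set~$A$. A \emph{typed decomposition} of $B$ over $\F$ is a representation
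\[
B=\sum_{a\in A}B_a
\]
in which each $B_a$ is a nonnegative matrix over $\F$ with support contained in~$Q_a$. The matrices $B_a$ may have any rank. We call the anchor $a$ \emph{simple} in the decomposition if $B_a$ has rank at most one.

Let $\eta\in(0,1)$, and let $A_0$ be a nonempty subset of~$A$. We say that $A_0$ is \emph{$\eta$-split over~$\F$} if, in every typed decomposition of $B$ over~$\F$, fewer than $\eta|A_0|$ anchors of $A_0$ are simple.

The two steps described in the introduction are the following propositions. They are proved in Sections~\ref{sec:gadget} and~\ref{sec:power}.

\begin{proposition}\label{prop:gadget}
Given $p\in\Z[X_1,\dots,X_n]$ and a rational $\eta\in(0,1)$, one can compute a $0/1$ matrix~$B$, a fooling set $A$ with $|A|\ge2$, and a nonempty set $A_0\subseteq A$ such that the following holds for every~$\F$.
\begin{enumerate}
\item If $\sqrt2\in\F$, or if $p$ has a zero in $\F^n$, then $\rk{\F}(B)=|A|$.
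\item Otherwise $A_0$ is $\eta$-split over~$\F$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:power}
Let $B$ be a $0/1$ matrix with a fooling set $A$ of size~$r$. Suppose that some nonempty subset of $A$ is $\eta$-split over~$\F$. Then $\rk{\F}(B^{\otimes k})\ge(2-3\eta)\,r^k$ for every integer $k\ge4r/\eta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:gadget} with $\eta=\eps/3$, and put
\[
r=|A|,\qquad k=\lceil4r/\eta\rceil,\qquad M=B^{\otimes k},\qquad R=r^k .
\]
Since $r\ge2$, we have $R\ge k\ge2/\eps$. Items 1 and~2 follow from Proposition~\ref{prop:gadget}(1) and~\eqref{eq:power}. If $p$ has no rational zero, then $A_0$ is $\eta$-split over~$\Q$, and Proposition~\ref{prop:power} gives the lower bound in item~3. The upper bound follows from item~1 and Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Consequences for Computability}

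We use the following result.

\begin{theorem}[{\cite[Theorem~1.1]{H10}}]\label{thm:h10}
No algorithm decides, given $n$ and $p\in\Z[X_1,\dots,X_n]$, whether $p$ has a zero in~$\Q^n$.
\end{theorem}

\begin{corollary}\label{cor:undec}
Let $1\le c<2$. The following statements hold even when restricted to $0/1$ matrices $M$ that are given together with $\rk{\R}(M)$.
\begin{enumerate}
\item It is undecidable whether $\rk{\Q}(M)=\rk{\R}(M)$.
\item No algorithm approximates $\rk{\Q}(M)$ within a factor~$c$.
\item There is no computable function $g$ such that every $M$ has a rational NMF of inner dimension at most $c\cdot\rk{\Q}(M)$ and of bit size at most~$g(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $c$ is rational. Choose $\eps$ with $c<2-\eps$ and apply Theorem~\ref{thm:main}. The two ranks of $M$ agree if and only if $p$ has a rational zero, which gives item~1. An approximation $d$ within a factor $c$ satisfies $d\le R$ if $p$ has a rational zero, and $d\ge(2-\eps)R/c>R$ if it has none. This gives item~2. Finally, given $g$ as in item~3, one could find by exhaustive search the least inner dimension $d'$ of a rational NMF of bit size at most~$g(M)$. Then $d'/c$ would be an approximation within a factor~$c$.
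\end{proof}

Irrationality in NMF was applied in~\cite{SODA} to the minimization of labelled Markov chains. Such a chain consists of a stochastic row vector $\pi$ and a nonnegative square matrix $\mu(\sigma)$ for each letter~$\sigma$, where $\sum_\sigma\mu(\sigma)$ is row-stochastic. It assigns the probability $\pi\mu(\sigma_1)\cdots\mu(\sigma_\ell)\mathbf 1$ to the prefix $\sigma_1\cdots\sigma_\ell$. Two chains are \emph{equivalent} if they assign the same probabilities to all prefixes. A chain is \emph{rational} if all its entries are.

\begin{corollary}\label{cor:lmc}
Let $1\le c<2$. No algorithm, given a rational labelled Markov chain, approximates within a factor $c$ the least number of states of an equivalent rational chain.
\end{corollary}

\begin{proof}
Take $M$ from Theorem~\ref{thm:main}, and let $|M|$ be the sum of its entries. Consider the process that emits two letters $a_xb_y$ with probability $M(x,y)/|M|$, and then repeats a fixed third letter forever.

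A rational NMF with $d$ nonzero terms yields a rational chain with $d+2$ states for this process. It has an initial state, one state per term, and a sink. It chooses a term with probability proportional to the sum of its entries, and then chooses $x$ and $y$ independently according to the two normalized vectors of the term. In particular, the trivial NMF provides a chain to serve as input. Conversely, a rational chain with $d$ states gives the NMF
\[
M(x,y)=\bigl(|M|\,\pi\mu(a_x)\bigr)\bigl(\mu(b_y)\mathbf 1\bigr)
\]
of inner dimension~$d$.

The least number of states is thus at most $R+2\le(1+\eps)R$ if $p$ has a rational zero, and at least $(2-\eps)R$ otherwise. It remains to choose $\eps$ with $(2-\eps)/(1+\eps)>c$.
\end{proof}

The restriction $c<2$ cannot be removed without strengthening Theorem~\ref{thm:h10}.

\begin{proposition}\label{prop:limit}
Suppose that some algorithm halts on all integer polynomials, accepts those that have a rational zero, and rejects those that have no zero in any real quadratic field. Then $\rk{\Q}$ can be approximated within a factor~$2$.
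\end{proposition}

\begin{proof}
Let $M\ne0$, and scale it to have integer entries. For $d\ge1$, consider matrices $W$ and $H$ of inner dimension $d$ in which each entry is a sum of squares of four new variables. Let $f_d$ be the sum of the squares of the entries of $WH-M$. Return the least $d$ for which $f_d$ is accepted.

Every nonnegative rational number is a sum of four rational squares, so $d\le\rk{\Q}(M)$. Since $f_d$ is accepted, it has a zero in a real quadratic field. This zero gives an NMF of inner dimension $d$ over that field, and Lemma~\ref{lem:descent} yields $\rk{\Q}(M)\le2d$.
\end{proof}

\section{Proof of Proposition~\ref{prop:gadget}}\label{sec:gadget}

Call $\F$ \emph{good} if $\sqrt2\in\F$ or $p$ has a zero in~$\F^n$. We first express this condition by equations over the unit interval (Section~\ref{sec:eq}), and then by a partially specified factorization (Section~\ref{sec:pat}). Next we combine many copies of that factorization (Section~\ref{sec:copies}) and turn the result into a $0/1$ matrix (Section~\ref{sec:B}). The two items of the proposition are verified in Sections~\ref{sec:good} and~\ref{sec:bad}.

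\subsection{Equations over the Unit Interval}\label{sec:eq}

A \emph{basic system} is a finite set of equations of two kinds. A \emph{sum equation} states that the sum of one, two, or three distinct variables is~$1$. A \emph{product equation} has the form $(1-x)(1-y)=1-z$. A solution over $\F$ gives each variable a value in $\F\cap[0,1]$.

\begin{lemma}\label{lem:basic}
From $p$ one can compute a basic system that has a solution over $\F$ if and only if $\F$ is good.
\end{lemma}

\begin{proof}
Fix a positive integer $\delta\ge\deg p$. Then $\tilde p=X_0^\delta\,p(X_1/X_0,\dots,X_n/X_0)$ is a homogeneous polynomial that vanishes at the origin. Consider the equations
\begin{equation}\label{eq:bounded}
\tilde p(x_0,\dots,x_n)=0,\qquad x_0v=2u^2-1,
\end{equation}
with all unknowns in $\F\cap[-1,1]$.

Suppose that they have a solution. If $x_0=0$, then $2u^2=1$ and so $\sqrt2\in\F$. If $x_0\ne0$, then $(x_1/x_0,\dots,x_n/x_0)$ is a zero of~$p$. In both cases $\F$ is good.

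Conversely, if $\sqrt2\in\F$, take $u=1/\sqrt2$ and set the other unknowns to zero. If $p(\xi)=0$ with $\xi\in\F^n$, choose a rational $x_0\in(0,1]$ so small that all $x_i=x_0\xi_i$ lie in $[-1,1]$. Then choose a rational $u\in[0,1]$ with $|2u^2-1|\le x_0$, and put $v=(2u^2-1)/x_0$.

We now rewrite~\eqref{eq:bounded} as a basic system. Replace each unknown by $2y-1$, with a new unknown $y\in[0,1]$. Write each equation as $f=g$, where $f$ and $g$ are sums of monomials with coefficient~$1$, repetitions being allowed. Divide both sides by a power of two that is at least the number of monomials on either side. Each side can now be evaluated from the unknowns and the constants $0$, $\frac12$,~$1$ by additions and multiplications, with every intermediate value in $[0,1]$.

Introduce a variable for each constant and each intermediate value. Give every variable $x$ a complement $\bar x$ and a copy $x'$, by means of the sum equations $x+\bar x=1$ and $x'+\bar x=1$. The conditions that remain to be imposed are expressed as follows:
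\[
\begin{array}{ll@{\qquad\qquad}ll}
z=0: & \bar z=1, & z=x: & x+\bar z=1,\\[2pt]
z=\frac12: & z+z'=1, & z=x+y: & x+y'+\bar z=1,\\[2pt]
z=1: & z=1, & z=xy: & (1-\bar x)(1-\bar y)=1-\bar z .
\end{array}
\]
This gives the required system.
\end{proof}

\subsection{Patterns}\label{sec:pat}

A \emph{pattern} is a pair of matrices
\[
\hat U\in\{0,1,*\}^{I\times J},\qquad \hat V\in\{0,1,*\}^{J\times\{1,2\}} .
\]
A \emph{solution} of the pattern over $\F$ replaces each star by its own element of $\F\cap[0,1]$, in such a way that the resulting matrices $U$ and $V$ have the all-ones matrix as their product.

\begin{lemma}\label{lem:pattern}
From $p$ one can compute a pattern with $|J|\ge2$ that has a solution over $\F$ if and only if $\F$ is good.
\end{lemma}

\begin{proof}
Take the basic system of Lemma~\ref{lem:basic}. The set $J$ contains every variable, one further element~$o$, and three elements $j_1,j_2,j_3$ for each product equation. The corresponding rows of $\hat V$ are
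\[
\text{variable}:(*,0),\qquad o:(0,1),\qquad j_1:(*,1),\qquad j_2:(1,1),\qquad j_3:(0,*).
\]
The star in the row of a variable is read as the value of that variable.

For each sum equation, $\hat U$ has a row with ones at the variables of the equation and at~$o$, and with zeros elsewhere. The corresponding row of $UV$ is $(1,1)$ exactly when the equation holds.

For each product equation $(1-x)(1-y)=1-z$, the matrix $\hat U$ has three rows. Write $\kappa$ and $\nu$ for the values of the stars in rows $j_1$ and $j_3$ of~$\hat V$. The three rows, and the resulting rows of $UV$, are as follows.
\[
\begin{array}{l@{\qquad}l}
\text{nonzero entries of the row of }\hat U & \text{row of }UV\\ \hline
1\text{ at }x,\ 1\text{ at }j_1 & (x+\kappa,\ 1)\\
1\text{ at }y,\ 1\text{ at }j_3,\ \text{a star with value }\mu\text{ at }j_2 & (y+\mu,\ \nu+\mu)\\
1\text{ at }z,\ 1\text{ at }j_3,\ \text{a star with value }\lambda\text{ at }j_1 & (z+\lambda\kappa,\ \nu+\lambda)
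\end{array}
\]
All six entries equal $1$ if and only if $\kappa=1-x$, $\nu=y$, $\mu=\lambda=1-y$, and the product equation holds. These values of $\kappa,\lambda,\mu,\nu$ lie in $\F\cap[0,1]$ whenever $x$ and $y$ do.
\end{proof}

\subsection{Overlapping Copies}\label{sec:copies}

The copies of the pattern will be indexed by the following family of sets. Its existence is a standard application of the probabilistic method, in the manner of~\cite{EH}; a proof is given in Appendix~\ref{app:hyper}.

\begin{lemma}\label{lem:hyper}
For all $m\ge2$ and $\eta\in(0,1)$ there are an integer $N\ge m$ and a family $\E$ of $m$-element subsets of $[N]$ such that
\begin{enumerate}
\item any two distinct members of $\E$ share at most one element, and
\item every subset of $[N]$ with at least $\eta N$ elements contains a member of~$\E$.
\end{enumerate}
\end{lemma}

Fix the pattern $(\hat U,\hat V)$ of Lemma~\ref{lem:pattern}. Find $N$ and $\E$ for $m=|J|$ by exhaustive search, and choose a bijection $\varphi_e\colon e\to J$ for each $e\in\E$. We define a matrix over $\{0,1,*\}$,
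\[
P=\begin{pmatrix}\mathrm{Id}_N&V^\circ\\ U^\circ&K\end{pmatrix}.
\]
Its first $N$ rows are named $\rho_1,\dots,\rho_N$, and its other rows are the pairs $(e,\alpha)\in\E\times I$. Its first $N$ columns are named $\gamma_1,\dots,\gamma_N$, and its other columns are the pairs $(e,\beta)\in\E\times\{1,2\}$. The blocks $U^\circ$ and $V^\circ$ are given by
\[
P\bigl((e,\alpha),\gamma_i\bigr)=
\begin{cases}\hat U(\alpha,\varphi_e(i))&\text{if }i\in e,\\0&\text{otherwise,}\end{cases}
\qquad
P\bigl(\rho_i,(e,\beta)\bigr)=
\begin{cases}\hat V(\varphi_e(i),\beta)&\text{if }i\in e,\\0&\text{otherwise.}\end{cases}
\]
In the block $K$, the entry in row $(e,\alpha)$ and column $(e',\beta)$ is $1$ if $e=e'$, and is a star otherwise.

\subsection{The Matrix $B$}\label{sec:B}

We obtain $B$ from $P$ by treating each starred position $(x,y)$ as follows. Replace the star by~$1$, and add four new rows $s_0,\dots,s_3$ and four new columns $t_0,\dots,t_3$, with the entries
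\begin{equation}\label{eq:gadget}
\begin{array}{c|c|cccc}
 & y & t_0&t_1&t_2&t_3\\ \hline
x & 1 & 1&1&1&1\\ \hline
s_0 & 1 & 1&1&0&0\\
s_1 & 0 & 0&1&1&0\\
s_2 & 0 & 0&0&1&1\\
s_3 & 0 & 1&0&0&1
\end{array}
\end{equation}
All other entries in the new rows and columns are zero. Different stars receive different new rows and columns, and the subscripts of $s_j$ and $t_j$ are read modulo~$4$.

The set $A_0$ consists of the $N$ positions $(\rho_i,\gamma_i)$, which we identify with the elements of~$[N]$. The set $A$ consists of $A_0$ together with the four positions $(s_j,t_j)$ of every star. Thus $|A|\ge N\ge2$.

\begin{lemma}\label{lem:boxes}
The set $A$ is a fooling set of~$B$. The box of an anchor $(s_j,t_j)$ belonging to the star $(x,y)$ contains no position of $P$ other than, possibly,~$(x,y)$.
\end{lemma}

\begin{proof}
All positions in $A$ hold the entry~$1$. We check the condition on pairs. For two elements of $A_0$ it holds because of the identity block. For positions belonging to two different stars, both crossing entries are zero. For $j\ne j'$ within one star, $B(s_j,t_{j'})=B(s_{j'},t_j)=1$ would require both $j'=j+1$ and $j=j'+1$ modulo~$4$, which is impossible. Finally, $B(s_j,\gamma_i)=B(\rho_i,t_j)=1$ would require $(x,y)=(\rho_i,\gamma_i)$, but that position is not starred.

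For the second statement, observe that $x$ is the only row of $P$ with a one in column~$t_j$, and that $y$ is the only column of $P$ that can have a one in row~$s_j$.
\end{proof}

\subsection{Good Fields}\label{sec:good}

We prove item~1 of Proposition~\ref{prop:gadget}. Let $\F$ be good, and let $(U,V)$ be a solution of the pattern over~$\F$. Define $U^*$ and $V^*$ like $U^\circ$ and $V^\circ$, with $(U,V)$ in place of $(\hat U,\hat V)$. Put
\[
C=\begin{pmatrix}\mathrm{Id}_N\\U^*\end{pmatrix}
\begin{pmatrix}\mathrm{Id}_N&V^*\end{pmatrix}
=\begin{pmatrix}\mathrm{Id}_N&V^*\\U^*&U^*V^*\end{pmatrix}.
\]
The entry of $U^*V^*$ in row $(e,\alpha)$ and column $(e',\beta)$ is a sum over $i\in e\cap e'$ of products of two numbers in $[0,1]$. For $e=e'$ it equals $(UV)(\alpha,\beta)=1$. For $e\ne e'$ it has at most one summand, by Lemma~\ref{lem:hyper}(1). Thus $C$ is a sum of $N$ terms, it agrees with $P$ at all unstarred positions, and all its entries lie in $[0,1]$. Extend these $N$ terms by zeros to the rows and columns of~$B$.

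For each star $(x,y)$, put $\theta=1-C(x,y)$ and add four terms $w_jh_j^\top$. Here $h_j^\top$ is row $s_j$ of~$B$. The vector $w_j$ is zero except for
\[
w_j(s_j)=1,\qquad
w_j(x)=\begin{cases}\theta&\text{if $j$ is even,}\\1-\theta&\text{if $j$ is odd.}\end{cases}
\]
By~\eqref{eq:gadget}, these terms reproduce the rows $s_0,\dots,s_3$. They contribute $\theta+(1-\theta)=1$ to each position $(x,t_j)$, they contribute $\theta$ to $(x,y)$, and they vanish elsewhere.

Altogether we have an NMF of $B$ over $\F$ with $|A|$ terms. By Lemma~\ref{lem:fool}, $\rk{\F}(B)=|A|$.

\subsection{Other Fields}\label{sec:bad}

We prove item~2 in its contrapositive form. Suppose that $B=\sum_{a\in A}B_a$ is a typed decomposition over $\F$ in which at least $\eta N$ anchors of $A_0=[N]$ are simple. By Lemma~\ref{lem:hyper}(2), there is a set $e\in\E$ all of whose elements are simple. We extract a solution of the pattern from the matrices $B_i$ with $i\in e$.

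By Lemma~\ref{lem:boxes},
\begin{equation}\label{eq:exact}
\sum_{i\in[N]}B_i(x,y)=P(x,y)\qquad\text{at every unstarred position $(x,y)$ of }P .
\end{equation}
For distinct $i,i'\in[N]$ we have $B(\rho_i,\gamma_{i'})=B(\rho_{i'},\gamma_i)=0$. So the box $Q_{i'}$ meets neither row $\rho_i$ nor column~$\gamma_i$. It follows from~\eqref{eq:exact} that $B_i$ agrees with $P$ at all unstarred positions of that row and that column. In particular, $B_i(\rho_i,\gamma_i)=1$.

For $i\in e$, $\alpha\in I$, and $\beta\in\{1,2\}$, define
\[
U(\alpha,\varphi_e(i))=B_i\bigl((e,\alpha),\gamma_i\bigr),\qquad
V(\varphi_e(i),\beta)=B_i\bigl(\rho_i,(e,\beta)\bigr).
\]
By the previous paragraph, $U$ and $V$ agree with $\hat U$ and $\hat V$ away from the stars. Their entries lie in $\F\cap[0,1]$, because $0\le B_i\le B$ entrywise. For $i\in e$, the matrix $B_i$ has rank one and $B_i(\rho_i,\gamma_i)=1$, so
\[
B_i\bigl((e,\alpha),(e,\beta)\bigr)=U(\alpha,\varphi_e(i))\,V(\varphi_e(i),\beta).
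\]
For $i\in[N]\setminus e$ we have $B((e,\alpha),\gamma_i)=0$, so $B_i$ vanishes on row $(e,\alpha)$. The position $((e,\alpha),(e,\beta))$ is unstarred, and $P$ equals $1$ there. Hence~\eqref{eq:exact} gives $(UV)(\alpha,\beta)=1$.

Thus $(U,V)$ solves the pattern over~$\F$, and $\F$ is good by Lemma~\ref{lem:pattern}. This completes the proof of Proposition~\ref{prop:gadget}.

\section{Proof of Proposition~\ref{prop:power}}\label{sec:power}

Let $A_0\subseteq A$ be $\eta$-split over~$\F$, and put $R=r^k$. Fix an NMF of $B^{\otimes k}$ over $\F$ with $d$ terms, all of them nonzero. Our aim is to show that $d\ge(2-3\eta)R$.

\subsection{Types of Terms}

Consider a term with support $\mathcal X\times\mathcal Y$. For $j\in[k]$, its \emph{$j$th projection} is the rectangle
\[
\{x_j:x\in\mathcal X\}\times\{y_j:y\in\mathcal Y\}.
\]
Since $B^{\otimes k}$ equals $1$ on $\mathcal X\times\mathcal Y$, the matrix $B$ equals $1$ on each projection. By Lemma~\ref{lem:fool}, each projection contains at most one anchor. The term has \emph{type} $a\in A^k$ if its $j$th projection contains $a_j$ for every~$j$. If some projection contains no anchor, the term is a \emph{stray}. Every term is therefore either a stray or has exactly one type.

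For each $a\in A^k$, some term is positive at the corresponding anchor of $B^{\otimes k}$, and this term has type~$a$. Let $S\subseteq A^k$ be the set of types that belong to exactly one term, and let $s$ be the number of strays. Then
\begin{equation}\label{eq:count}
d\ \ge\ |S|+2(R-|S|)+s\ =\ 2R-|S|+s .
\end{equation}
It remains to bound $|S|$ from above.

\subsection{Lines}

A \emph{line} $(\ell,z)$ consists of a direction $\ell\in[k]$ and an anchor $z_j\in A$ for every $j\ne\ell$. There are $kr^{k-1}$ lines. For $b\in A$, write $z[b]$ for the element of $A^k$ obtained by inserting $b$ in coordinate~$\ell$.

The \emph{submatrix} of the line has as rows all $x$ with $x_j=\rho_{z_j}$ for $j\ne\ell$, and as columns all $y$ with $y_j=\gamma_{z_j}$ for $j\ne\ell$. If these rows and columns are indexed by their $\ell$th coordinates, this submatrix of $B^{\otimes k}$ is equal to~$B$. A term \emph{meets} the line if it is nonzero somewhere on the submatrix. In that case
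\begin{equation}\label{eq:meets}
\text{the $j$th projection of the term contains $z_j$ for every }j\ne\ell .
\end{equation}

\begin{lemma}\label{lem:stray}
A stray meets at most one line.
\end{lemma}

\begin{proof}
Suppose that a stray meets $(\ell,z)$. By~\eqref{eq:meets}, $\ell$ is the only coordinate in which its projection contains no anchor. For $j\ne\ell$, the anchor $z_j$ is the only one in its $j$th projection. So the stray determines both $\ell$ and~$z$.
\end{proof}

\begin{lemma}\label{lem:clean}
If no stray meets the line $(\ell,z)$, then fewer than $\eta|A_0|$ anchors $b\in A_0$ satisfy $z[b]\in S$.
\end{lemma}

\begin{proof}
For $b\in A$, let $B_b$ be the sum of all terms of type $z[b]$, restricted to the submatrix of the line. By~\eqref{eq:meets} and the assumption, every term that meets the line has type $z[b]$ for some~$b$. Hence $B=\sum_bB_b$.

The restriction of a term of type $z[b]$ is supported within the $\ell$th projection of that term. This projection contains~$b$, so by Lemma~\ref{lem:fool} it is a subset of~$Q_b$. We therefore have a typed decomposition of $B$ over~$\F$. If $z[b]\in S$, then $B_b$ is the restriction of a single term, and so $b$ is simple. The claim follows because $A_0$ is $\eta$-split.
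\end{proof}

\subsection{Counting}

Put $q=|A_0|/r$. Since $q\ge1/r$ and $k\ge4r/\eta$, we have $kq\ge4/\eta$ and $k\ge2r$. For $a\in A^k$, let $m(a)$ be the number of coordinates of $a$ that lie in~$A_0$.

The sum $\sum_{a\in S}m(a)$ counts the pairs consisting of a line $(\ell,z)$ and an anchor $b\in A_0$ with $z[b]\in S$. By Lemma~\ref{lem:stray}, at most $s$ lines are met by a stray, and each of them contributes at most~$|A_0|$. By Lemma~\ref{lem:clean}, every other line contributes at most $\eta|A_0|$. Hence
\begin{equation}\label{eq:sum}
\sum_{a\in S}m(a)\ \le\ kr^{k-1}\,\eta|A_0|+s|A_0|\ =\ kq\,\eta R+sqr .
\end{equation}

For a uniformly random $a\in A^k$, the variable $m(a)$ is binomial, with mean $kq$ and variance at most~$kq$. By Chebyshev's inequality, the number of $a\in A^k$ with $m(a)<kq/2$ is at most $4R/(kq)\le\eta R$. By~\eqref{eq:sum}, the number of $a\in S$ with $m(a)\ge kq/2$ is at most
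\[
2\eta R+\frac{2sr}{k}\ \le\ 2\eta R+s .
\]
Therefore $|S|\le3\eta R+s$. Substituting this into~\eqref{eq:count} gives $d\ge(2-3\eta)R$, which proves Proposition~\ref{prop:power}.

\section{Conclusions}

We have reduced the existence of rational zeros of polynomials to distinguishing $0/1$ matrices whose nonnegative ranks over $\Q$ and $\R$ are equal from those for which they differ by a factor of nearly~$2$. In view of Theorem~\ref{thm:h10}, an algorithm can neither recognize when an optimal NMF requires irrational numbers, nor estimate the cost of avoiding them to within a factor less than~$2$.

We have not determined whether some larger constant factor is achievable. Proposition~\ref{prop:limit} shows that a negative answer would have number-theoretic content. It would imply that polynomials with a rational zero cannot be separated by an algorithm from polynomials with no zero in any real quadratic field.

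The inner dimension in our construction grows with the polynomial, and the Kronecker power makes it very large. We leave open whether there is a fixed $d$ for which the condition $\rk{\Q}(M)\le d$ is undecidable. By~\cite{KRS}, such a $d$ would have to be at least~$4$.

\appendix

\section{Proof of Lemma~\ref{lem:hyper}}\label{app:hyper}

Put $\lambda=16(m/\eta)^m$, and let $N$ be large. Select each $m$-element subset of $[N]$ independently with probability $\lambda N^{1-m}$, which is at most $1$ for large~$N$.

Call a pair of distinct selected sets \emph{bad} if they share at least two elements. For $2\le j<m$, at most $N^{2m-j}$ pairs of $m$-element sets share exactly $j$ elements. The expected number of bad pairs is therefore at most
\[
\sum_{2\le j<m}N^{2m-j}\,\lambda^2N^{2-2m}\ \le\ m\lambda^2 .
\]
By Markov's inequality, with probability at least $\frac12$ there are at most $2m\lambda^2$ bad pairs.

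Now fix $T\subseteq[N]$ with $|T|\ge\eta N\ge m$. The number of selected subsets of $T$ is binomially distributed, with mean
\[
\binom{|T|}{m}\lambda N^{1-m}\ \ge\ \Bigl(\frac{\eta N}{m}\Bigr)^m\lambda N^{1-m}\ =\ 16N .
\]
By the Chernoff bound, this number is less than $8N$ with probability at most~$e^{-2N}$. There are at most $2^N$ choices of~$T$, and $2^Ne^{-2N}<\frac12$.

Hence, for some outcome, there are at most $2m\lambda^2$ bad pairs, and every such $T$ contains at least $8N$ selected sets. Delete one set from each bad pair. If $8N>2m\lambda^2$, the remaining family has both required properties. \qed

\end{document}
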